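\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Reproducing subgroups of $Sp(d,\R)$]{Reproducing subgroups of $Sp(d,\R)$:\\ amenable groups and the full list for $d=2$}
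\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all connected Lie subgroups of $Sp(2,\R)$ on which the metaplectic representation has an admissible vector. This was known for the class $\mathcal E_2$ of block triangular semidirect products. The list comes from a criterion valid for every $d$: a connected amenable subgroup of $Sp(d,\R)$ is reproducing if and only if it is closed, non-unimodular, and has a compact $\eps$-stabilizer at some point of phase space. Amenability can be dropped precisely when $d\le2$; for $d\geq3$ the linear action on phase space does not determine whether a group is reproducing. We also prove the sharp bound $\dim G\le d^2+1$ for all connected reproducing groups, and settle a conjecture of Alberti, Balletti, De Mari and De Vito.
\end{abstract}

\subjclass[2020]{Primary: 42C40, 43A65, 22E27}
\maketitle

\section{Introduction}

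In this paper we study the connected Lie subgroups $G$ of $Sp(d,\R)$ that are \emph{reproducing}. This means that some $\eta\in L^2(\R^d)$, called an \emph{admissible vector}, satisfies
\begin{equation}\label{RF}
\int_G\abs{\scal{f}{\mu_g\eta}}^2\,dg=\nor f^2,\qquad f\in L^2(\R^d),
\end{equation}
where $\mu$ is the metaplectic representation and $dg$ is a left Haar measure. Alberti, De Mari, De Vito and Mantovani \cite{II}, building on \cite{I,DD}, listed the reproducing groups in the class $\mathcal E_2$, which consists of the block triangular semidirect products $\Sigma\rtimes H$ in $Sp(2,\R)$. We remove the restriction to this class. Proposition~\ref{notrepr} and Theorem~\ref{list} give all connected reproducing subgroups of $Sp(2,\R)$ up to conjugation. Besides the groups of \cite{II}, there are two one-parameter families and thirteen isolated classes.

The list is deduced from a geometric characterization that holds in every dimension, Theorem~\ref{main}. A connected amenable group, for instance any connected solvable one, is reproducing exactly when it is closed, non-unimodular, and the set
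\[
G_z^\eps=\{g\in G:\abs{gz-z}\le\eps\}
\]
is compact for some $z\in\R^{2d}$ and some $\eps>0$. The last condition amounts to a rank computation in the Lie algebra. No semidirect product structure, regularity of orbits or type~I property is assumed.

It is natural to ask whether the same criterion holds for all connected groups. Theorem~\ref{sharp} shows that it does if $d\le2$ and does not if $d\geq3$. In fact, for $d\geq3$ there are two subgroups of $Sp(d,\R)$, conjugate in $GL(2d,\R)$, only one of which is reproducing. The same theorem addresses the conjecture, made in the introduction of \cite{I}, that connected reproducing groups are block triangular up to conjugation and compact extensions. This is true for amenable groups and for $d\le2$, and false for every $d\geq3$. Finally, Theorem~\ref{dim} gives the optimal bound $\dim G\le d^2+1$ for every connected reproducing group. We do not obtain a characterization of the non-amenable reproducing groups for $d\geq3$, and we do not know whether our criterion is necessary for them. Unlike \cite{II}, we prove that admissible vectors exist without writing Calder\'on equations for them.

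Several earlier works are close to ours. De Mari and De Vito \cite{DD} treat the class $\mathcal E_d$ for all $d$, including some non-amenable groups, under the assumption of locally closed orbits. Cordero, De Mari, Nowak and Tabacco introduced Wigner distributions in this problem \cite{CDNT06}. They proved the bound $d^2+1$, and its optimality, for the groups satisfying their Wigner admissibility condition, which is sufficient for being reproducing \cite{CDNT10}. The $\eps$-stabilizers come from the work of Laugesen, Weaver, Weiss and Wilson on wavelets \cite{LWWW}. Currey and Oussa \cite{CO} used the orbit method to obtain a freeness criterion for monomial representations of exponential groups, and Proposition~\ref{split} below is the analogue of their result for $\mu$. Proposition~\ref{nonuni} is due to F\"uhr \cite{F02} when the regular representation is of type~I. Recent contributions on neighbouring questions are \cite{FR}, on subgroups of the affine Weyl--Heisenberg group, and \cite{MO}, on square integrability of reductive homogeneous spaces.

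The paper is organised as follows. Section~\ref{notation} collects notation and the results that we quote. Section~\ref{SI} relates admissible vectors to square integrability. The criterion for amenable groups is proved in Section~\ref{amenable}, and the classification for $d=2$ in Section~\ref{two}. Section~\ref{higher} deals with arbitrary connected groups in higher dimension.

\section{Notation and known results}\label{notation}

\subsection{Notation}\label{basic}
Phase space is $V=\R^{2d}$, with points $z=(x,p)$ and symplectic form $\omega$. We identify $V$ with $\C^d$, so that $U(d)$ is the group of orthogonal symplectic matrices. The group of block triangular symplectic matrices, which is the stabilizer of a Lagrangian subspace, is denoted by $Q$. The operators $\mu_g$ are defined up to sign. Whenever $\mu|_G$ is treated as a representation, $G$ is tacitly replaced by its preimage in the double cover; this affects neither \eqref{RF} nor unimodularity.

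We identify $X\in\mf{sp}(d,\R)$ with the quadratic form $\frac12\omega(Xz,z)$. The bracket becomes the Poisson bracket, with signs chosen so that $[x_jp_j,x_j^2]=2x_j^2$. The \emph{moment map} of a subalgebra $\mf b$ is
\[
\Phi:V\to\mf b^*,\qquad \Phi(z)(X)=\tfrac12\omega(Xz,z).
\]
Since $d\Phi_z(w)(X)=\omega(Xz,w)$, the map $\Phi$ is a submersion at $z$ if and only if $X\mapsto Xz$ is injective on $\mf b$.

\begin{definition}
The subalgebra $\mf b$ is \emph{free} if $X\mapsto Xz$ is injective on $\mf b$ for some $z\in V$.
\end{definition}

In this case the points $z$ with this property form an open set with negligible complement. Equivalently, $\mf b$ is free if a basis of $\mf b$ consists of functionally independent quadratic forms.

We shall use twice or more the following fact: \emph{a connected group that preserves no nonzero isotropic subspace is unimodular.} Indeed, the ideal $\mf j=[\mf g,\operatorname{rad}\mf g]$ consists of nilpotent matrices. If $\mf j\ne0$, the last nonzero space $\mf j^mV$ is invariant, and it is isotropic because it lies in both $\mf jV$ and $(\mf jV)^\perp$. If $\mf j=0$, then $\mf g$ is reductive.

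\subsection{Square integrable representations}\label{sq}
Let $\pi$ be a unitary representation of a second countable locally compact group $G$ on a separable space $\mathcal H$, and put $V_\xi f(g)=\scal f{\pi_g\xi}$. We call $\xi$ a \emph{Bessel vector} if $V_\xi$ is bounded from $\mathcal H$ to $L^2(G)$, and we call $\pi$ \emph{square integrable} if its Bessel vectors are dense. A Lie subgroup $G$ of $Sp(d,\R)$ is called square integrable if $\mu|_G$ is. If $T$ commutes with $\pi$, then $V_{T\xi}=V_\xi T^*$. The following facts are standard (see \cite{F05} for background).
\begin{enumerate}[(S1)]
\item $\pi$ is square integrable if and only if it is contained in a multiple of the left regular representation $\lambda$. In one direction, take the polar decomposition of $\bigoplus c_nV_{\xi_n}$, for a dense sequence of Bessel vectors and small $c_n>0$. In the other, note that functions in $C_c(G)$ are Bessel vectors for $\lambda$.
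\item Square integrability passes to closed subgroups. Conversely, if $N$ is closed and normal, $G/N$ is compact and $\pi|_N$ is square integrable, then so is $\pi$, because $\pi\subset\pi\otimes L^2(G/N)=\operatorname{Ind}_N^G(\pi|_N)$.
\item A reproducing group is square integrable. A square integrable Lie subgroup of $Sp(d,\R)$ is closed, because the coefficients of $\mu$ then vanish at infinity on $G$, so that the inclusion is proper.
\end{enumerate}

\subsection{The Weyl calculus}
Our reference is \cite{Fol}. The Wigner distribution $W_f\in L^2(V)$ of $f$ and the Weyl operator $\Op(a)$ of a Schwartz function $a$ satisfy
\[
W_{\mu_gf}=W_f\circ g^{-1},\qquad \scal{W_f}{W_h}=\abs{\scal fh}^2,\qquad \scal{\Op(a)f}f=\int_VaW_f .
\]
Moreover, $\Op(a)$ is of trace class, $\tr\Op(a)=\int a$ and $\tr(\Op(a)\Op(b))=\int ab$.

Let $\mathsf N$ be the number operator, which multiplies the Hermite functions of degree $n$ by $n$. For $\abs r<1$, Mehler's formula says that $r^{\mathsf N}$ has symbol $(\frac2{1+r})^d\exp(-2\pi\frac{1-r}{1+r}\abs z^2)$. If $e^{\pm t_1},\dots,e^{\pm t_d}$ are the singular values of $g$, a Gaussian integration gives
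\begin{equation}\label{mehler}
\tr\bigl(r^{\mathsf N}\mu_g\,s^{\mathsf N}\mu_g^{-1}\bigr)=\prod_{j=1}^d\bigl((1-rs)^2+(1-r^2)(1-s^2)\sinh^2t_j\bigr)^{-1/2}.
\end{equation}
In particular, for $r=s=0$ we find that the normalized Gaussian $\phi$ satisfies
\[
\abs{\scal\phi{\mu_g\phi}}^2=\kappa(g):=\prod_{j=1}^d(\cosh t_j)^{-1}.
\]

\subsection{The orbit method}
A connected Lie subgroup $B$ of $Sp(d,\R)$ is called \emph{split} if it can be triangularized over $\R$. Such a group is closed, $\exp:\mf b\to B$ is a diffeomorphism, and $B$ preserves a Lagrangian subspace. Its orbits in $V$ are locally closed and its stabilizers are connected \cite[Ch.~I]{Ber}.

An exponential solvable Lie group $B$, in particular a split one, is of type~I. The Kirillov--Bernat map $\Theta:\mf b^*\to\widehat B$ induces a Borel isomorphism of $\mf b^*/B$ onto $\widehat B$. An irreducible representation induced from a real polarization at $\ell$ is $\Theta(\ell)$, see \cite{Ber}. The class of the Plancherel measure is the image under $\Theta$ of the class of Lebesgue measure \cite{DR}. We need the following restriction theorem, due to Lipsman \cite{Lip} for completely solvable groups and to Fujiwara \cite{Fuj} in general.

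\begin{theorem}[\cite{Lip,Fuj}]\label{fujiwara}
Let $S$ be an exponential solvable Lie group, $B$ a connected Lie subgroup, and $\mathrm{res}:\mf s^*\to\mf b^*$ the restriction map. Let $\pi\in\widehat S$, and let $m$ be a finite measure equivalent to the invariant measure on the coadjoint orbit of $\pi$. Then
\[
\pi|_B\simeq\int_{\widehat B}^\oplus n(\sigma)\,\sigma\,d\nu(\sigma),\qquad \nu=(\Theta\circ\mathrm{res})_*m,
\]
where $1\le n(\sigma)\le\infty$ for $\nu$-almost every $\sigma$.
\end{theorem}

\section{Square integrability and admissible vectors}\label{SI}

\subsection{Non-unimodular groups}
Connected solvable subgroups of $Sp(d,\R)$ need not be of type~I, so we need F\"uhr's theorem without that hypothesis.

\begin{prop}\label{nonuni}
Every square integrable representation of a non-unimodular second countable locally compact group has an admissible vector.
\end{prop}

\begin{proof}
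By Fatou's lemma, $\mathcal C=\{\eta\in\mathcal H:\nor{V_\eta}\le1\}$ is closed, and $\eta\mapsto\nor{V_\eta f}$ is lower semicontinuous. Hence, for a unit vector $f$ and $\eps>0$, the set
\[
\mathcal C_{f,\eps}=\{\eta\in\mathcal C:\nor{V_\eta f}^2>1-\eps^2\}
\]
is open in $\mathcal C$. We show that it is dense. Baire's theorem then yields $\eta\in\mathcal C$ with $\nor{V_\eta f}=1$ for a dense sequence of unit vectors $f$, and such an $\eta$ is admissible.

Fix $\eta\in\mathcal C$, and put $C=(I-V_\eta^*V_\eta)^{1/2}$ and $u=Cf$. Choose a Bessel vector $\xi$ with $\nor{u-\xi}<\eps$, and let $S=V_\xi^*V_\xi$. Since $\xi\perp\ker S$, for small $\delta>0$ the spectral projection $\Pi=1_{[\delta,\infty)}(S)$ satisfies
\[
\nor{u-\Pi u}\le\nor{u-\Pi\xi}<\eps .
\]
The vector $\zeta=S^{-1/2}\Pi\xi$ has $V_\zeta^*V_\zeta=\Pi$.

Let $\Delta$ be the modular function, so that $\int F(gh)\,dg=\Delta(h)^{-1}\int F(g)\,dg$. Choose $h_n$ with $\Delta(h_n)\to0$, and put $\zeta_n=\Delta(h_n)^{1/2}\pi_{h_n}\zeta$ and $W_n=V_{\zeta_n}$. Then $W_n^*W_n=\Pi$ and $\zeta_n\to0$. Moreover $W_n^*\to0$ strongly, because $\nor{W_n}\le1$ and $\nor{W_n^*F}\le\nor F_1\nor{\zeta_n}$ for $F\in L^1\cap L^2$. Define
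\[
\eta_n=\eta-V_\eta^*W_n\zeta_n+C\zeta_n,\qquad\text{so that}\qquad V_{\eta_n}=(I-W_nW_n^*)V_\eta+W_nC .
\]
The two summands have orthogonal ranges. Thus, for every $f'\in\mathcal H$,
\[
\nor{V_{\eta_n}f'}^2=\nor{V_\eta f'}^2-\nor{W_n^*V_\eta f'}^2+\nor{\Pi Cf'}^2\le\nor{f'}^2 .
\]
So $\eta_n\in\mathcal C$, $\eta_n\to\eta$, and $\nor{V_{\eta_n}f}^2\to1-\nor{u-\Pi u}^2>1-\eps^2$.
\end{proof}

\subsection{Unimodular groups and Gaussians}
For a closed subgroup $G$ of $Sp(d,\R)$ and a positive trace class operator $A$ on $L^2(\R^d)$, put
\[
I(A)=\int_G\tr(A\mu_gA\mu_g^{-1})\,dg\in[0,\infty].
\]

\begin{lemma}\label{trace}
If $G$ is unimodular and $\eta$ is admissible, then $(\tr A)^2\le\nor\eta^2I(A)$.
\end{lemma}

\begin{proof}
The quadratic form $e[f]=\int_G\nor{A^{1/2}\mu_g^{-1}f}^2dg$ is $G$-invariant, and it is closed by Fatou's lemma. If $T\geq0$ is bounded and commutes with $\mu|_G$, unimodularity and \eqref{RF} give
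\begin{equation}\label{eT}
e[T^{1/2}\eta]=\int_G\nor{A^{1/2}T^{1/2}\mu_g\eta}^2\,dg=\tr(AT).
\end{equation}
In particular $e[\eta]=\tr A<\infty$. As $\eta$ is cyclic, $e$ is densely defined, so it is the form of a positive selfadjoint operator $E$ commuting with $\mu|_G$.

Let $\nu$ be the spectral measure of $E$ at $\eta$. It has mass $\nor\eta^2$ and first moment $\tr A$. Let $f_i$ be orthonormal eigenvectors of $A$ with eigenvalues $a_i>0$, and apply \eqref{eT} to $T=\min(E,n)$:
\[
\int x\min(x,n)\,d\nu(x)=\sum_ia_i\scal{Tf_i}{f_i}\le\sum_ia_i\,e[f_i]=I(A).
\]
Let $n\to\infty$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{gauss}
Let $G$ be a closed subgroup of $Sp(d,\R)$.
\begin{enumerate}[(i)]
\item If $G$ is unimodular and $\kappa\in L^1(G)$, then $G$ is square integrable but not reproducing.
\item Suppose that $G$ contains a compact subgroup $K\subset U(d)$ having no nonconstant invariant holomorphic polynomial on $\C^d$. If $G$ is square integrable, then $\kappa\in L^1(G)$.
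\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<r<1$ we have $\tr r^{\mathsf N}=(1-r)^{-d}$ and, by \eqref{mehler}, $I(r^{\mathsf N})=(1-r^2)^{-d}\int_G\kappa$. As $r\to1$, this contradicts Lemma~\ref{trace} if there is an admissible vector.

Since $I(r^{\mathsf N})<\infty$, we have $V_hh'\in L^2(G)$ for any two Hermite functions $h,h'$. So $V_h$, on its natural domain, is a closed, densely defined intertwining operator. The projections $\Pi_n=1_{[0,n]}(\abs{V_h})$ commute with $\mu|_G$. The vectors $\Pi_nh$ are therefore Bessel vectors, and they converge to $h$.

(ii) In the Fock model $\phi$ is the constant function, and $k\in U(d)$ acts by $F\mapsto F\circ k^{-1}$, up to a phase. Averaging these maps over $K$ gives the orthogonal projection $\Pi$ onto the $K$-invariant functions, that is, onto $\C\phi$. If $\xi$ is a Bessel vector, the vectors $\mu_k\xi$ with $k\in K$ have the same Bessel bound, so $\Pi\xi$ is a Bessel vector. Choosing $\xi$ not orthogonal to $\phi$, we see that $\phi$ is a Bessel vector. Hence $\int_G\kappa=\nor{V_\phi\phi}^2<\infty$.
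\end{proof}

\section{Amenable groups}\label{amenable}

A connected Lie group is amenable if and only if its Levi factor is compact. Let $X_e$ denote the elliptic part in the real Jordan decomposition of a matrix $X$. Thus $X_e$ is semisimple with imaginary spectrum and commutes with $X$, and $X-X_e$ has real spectrum. For a subalgebra $\mf g$ put
\[
\mf g^\flat=\spn\{X-X_e:X\in\mf g\}.
\]
We first reduce to split groups, by a familiar construction in the algebraic hull.

\begin{lemma}\label{hull}
Let $G$ be a closed connected amenable subgroup of $Sp(d,\R)$. Then $\mf g^\flat$ is the Lie algebra of a split group $B$. There is a compact connected group $K$, normalizing $G$ and $B$, such that $L:=KG=K\ltimes B$ is a closed subgroup.
\end{lemma}

\begin{proof}
Let $H$ be the identity component of the real Zariski closure of $G$. By Chevalley's theorem $[\mf h,\mf h]=[\mf g,\mf g]$, so $G$ is normal in $H$ and the semisimple part of $H$ is compact. The Levi decomposition \cite{Mos} gives $H=K\ltimes T$, where $K$ is a maximal compact subgroup and $T$ is the product of a split torus and the unipotent radical. The group $T$ is split, and $\mf t$ is the set of elements of $\mf h$ with real spectrum.

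Let $\mf b$ be the projection of $\mf g$ to $\mf t$ along $\mf k$. Then $\mf k+\mf g=\mf k\oplus\mf b$, and $\mf b=(\mf k+\mf g)\cap\mf t$ is an ideal of $\mf h$. The group $B=\exp\mf b$ is split, and $KG=K\ltimes B$ is closed.

It remains to show that $\mf b=\mf g^\flat$. Take $X=k+b\in\mf g$, with $k\in\mf k$ and $b\in\mf b$. The element $X_e\in\mf h$ is conjugate under $T$ to some $k'\in\mf k$, whence $X_e-k'\in[\mf t,\mf h]\subset\mf g\cap\mf t$. As $X-X_e\in\mf t$, we get $k'=k$, and so $X-X_e\equiv b$ modulo $\mf g\cap\mf t$. Since $\mf g\cap\mf t$ lies in both $\mf b$ and $\mf g^\flat$, these two spaces coincide.
\end{proof}

\begin{prop}\label{split}
A split group $B$ is square integrable if and only if $\mf b$ is free.
\end{prop}

\begin{proof}
Let $\mathbb H^d$ be the Heisenberg group, with Lie algebra $V\oplus\R Z$. The group $S=B\ltimes\mathbb H^d$ is simply connected and completely solvable. Let $\ell\in\mf s^*$ vanish on $\mf b\oplus V$, with $\ell(Z)=1$. Its stabilizer has Lie algebra $\mf b\oplus\R Z$. If $\Lambda$ is a $B$-invariant Lagrangian subspace, then $\mf b\oplus\Lambda\oplus\R Z$ is a polarization at $\ell$.

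The representation $\pi$ induced from this polarization restricts to the Schr\"odinger representation of $\mathbb H^d$. It is therefore irreducible, and it corresponds to the orbit of $\ell$. By Schur's lemma, $\pi_b$ and $\mu_b$ differ by a phase for each $b\in B$, so $\pi|_B$ and $\mu|_B$ have the same Bessel vectors.

The map $z\mapsto\operatorname{Ad}^*(\exp z)\ell$ identifies $V$ with the orbit of $\ell$, and Lebesgue measure with the invariant measure. For $X\in\mf b$,
\[
\bigl(\operatorname{Ad}^*(\exp z)\ell\bigr)(X)=\tfrac12\ell([z,[z,X]])=\pm\Phi(z)(X),
\]
with a sign that depends only on conventions. By (S1), $B$ is square integrable if and only if the measure $\nu$ of Theorem~\ref{fujiwara} is absolutely continuous with respect to Plancherel measure. This means that $\Phi^{-1}(F)$ is negligible for every $B$-invariant negligible Borel set $F\subset\mf b^*$.

If $\mf b$ is free, then $\Phi$ is a submersion almost everywhere, and the condition holds. Otherwise all points are critical. By Sard's theorem the invariant $\sigma$-compact set $F=\Phi(V)$ is then negligible, and the condition fails.
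\end{proof}

We can now prove the criterion. By (S3), nothing is lost by assuming that $G$ is closed.

\begin{theorem}\label{main}
Let $G$ be a closed connected amenable subgroup of $Sp(d,\R)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is square integrable;
\item $\mf g^\flat$ is free;
\item $G_z^\eps$ is compact for some $z\in V$ and some $\eps>0$;
\item there is a nonempty open set $O\subset V$ such that $\{g\in G:gO\cap O\ne\emptyset\}$ is relatively compact.
\end{enumerate}
The group $G$ is reproducing if and only if it is non-unimodular and these conditions hold.
\end{theorem}

\begin{proof}
Take $B$, $K$ and $L$ as in Lemma~\ref{hull}. Both $G$ and $B$ are closed normal subgroups of $L$ with compact quotient. Hence (a) and (b) are equivalent by (S2) and Proposition~\ref{split}. It is clear that (d) implies (c).

\emph{(c) implies (b).} Suppose that $Xz=0$ for some nonzero $X\in\mf b$. Since $L/G$ is a compact group, there are $t_j\to\infty$ such that $\exp(t_jX)=l_jg_j$, with $g_j\in G$ and $l_j\to e$ in $L$. Then $g_j\to\infty$, while $g_jz=l_j^{-1}z\to z$. So no $G_z^\eps$ is compact.

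\emph{(b) implies (d).} Let $\Omega$ be the nonempty open set where $X\mapsto Xz$ is injective on $\mf b$, and take $z\in\Omega$. The stabilizer $B_z$ is trivial and the orbit $Bz$ is locally closed, so $b\mapsto bz$ is a homeomorphism onto $Bz$.

We claim that no sequence $l_n\to\infty$ in $L$ satisfies $l_nz\to z$. Otherwise write $l_n=k_nb_n$, with $k_n\in K$ and $b_n\in B$, and assume that $k_n^{-1}\to k$. Then $b_nz\to kz$. Since $k$ normalizes $B$, we get $k\overline{Bz}=\overline{Bkz}\subset\overline{Bz}$, and so $k^mz\in\overline{Bkz}$ for all $m\geq1$. Some sequence of positive powers of $k$ tends to $e$, whence $z\in\overline{Bkz}$. The locally closed orbits $Bz$ and $Bkz$ thus have the same closure, and they coincide. Then $b_n$ converges, a contradiction.

By the claim, $\Omega$ is covered by the closed sets
\[
F_n=\{z\in V:\abs{lz-z}\geq1/n\ \text{ for all }l\in L\text{ with }\nor l>n\}.
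\]
By Baire's theorem, some $F_n$ contains an open ball $O$ of diameter less than $1/n$. If $gO$ meets $O$, then $\nor g\le n$. This proves (d).

\emph{The last statement.} By (S3) and Proposition~\ref{nonuni}, it remains to show that a unimodular group satisfying (d) has no admissible vector. Suppose that $\eta$ is one, and let $W=W_\eta$. For real $u,v\in L^2(V)$ put
\[
\Gamma(u,v)=\int_G\scal{u\circ g^{-1}}{v}\,dg ,
\]
whenever the integral converges absolutely. By unimodularity $\Gamma$ is symmetric.

Moreover $\Gamma(u,u)\geq0$ whenever it is defined. Indeed, by amenability there are real $\xi_n\in C_c(G)$ of unit $L^2$ norm such that $m_n(g)=\int\xi_n(hg)\xi_n(h)\,dh$ tends to $1$ pointwise. Since $\abs{m_n}\le1$, dominated convergence gives
\[
\Gamma(u,u)=\lim_n\int_G\scal{u\circ g^{-1}}u\,m_n(g)\,dg=\lim_n\Bigl\lVert\int_G\xi_n(g)\,u\circ g^{-1}\,dg\Bigr\rVert^2\geq0 .
\]

Choose a real $a\in C_c^\infty(O)$ with $\int a=1$, and put $a_s(z)=a(z/s)$ for $s>0$. By (d), $\Gamma(a_s,a_s)=s^{2d}\Gamma(a,a)$ is defined. By \eqref{RF} we have, with absolute convergence,
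\[
\Gamma(W,W)=\int_G\abs{\scal{\eta}{\mu_g\eta}}^2dg=\nor\eta^2,\qquad
\Gamma(W,a_s)=\int_G\scal{\Op(a_s)\mu_g\eta}{\mu_g\eta}\,dg=\tr\Op(a_s)=s^{2d}.
\]
The Cauchy--Schwarz inequality on $\spn\{W,a_s\}$ yields $s^{4d}\le s^{2d}\nor\eta^2\,\Gamma(a,a)$. This is false for large $s$.
\end{proof}

\begin{remark}
Scaling arguments of the last kind appear in \cite{F05,DD}, where they rely on a dilation that normalizes $G$. Here no such dilation need exist, and we rescale Weyl symbols instead.
\end{remark}

\section{The classification for $d=2$}\label{two}

We use the quadratic forms
\[
D_{a,b}=a\,x_1p_1+b\,x_2p_2,\qquad R=x_1p_2-x_2p_1,\qquad E=x_2^2+p_2^2,\qquad P=x_1p_2+x_2^2,
\]
and the Cartan subalgebras
\[
\mf a=\spn\{x_1p_1,x_2p_2\},\qquad \mf a_R=\spn\{D_{1,1},R\},\qquad \mf a_E=\spn\{x_1p_1,E\}.
\]
We also put $\Sigma=\spn\{x_1^2,x_1x_2,x_2^2\}$ and $\mf n=\Sigma+\R x_1p_2$. The eigenvalues of $\ad D_{a,b}$ on $x_1^2$, $x_1x_2$, $x_2^2$, $x_1p_2$ are $2a$, $a+b$, $2b$, $a-b$. The algebra $\Sigma$ consists of three forms in two variables, so it is not free. By Proposition~\ref{split} and (S2), no square integrable group contains $\exp\Sigma$.

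\subsection{Groups that are not reproducing}
Up to conjugation, $Sp(2,\R)$ has four connected subgroups with Lie algebra $\mf{sl}(2,\R)$, one for each nonzero nilpotent class taken up to sign:
\begin{itemize}
\item $S_1=Sp(1,\R)$, acting on $(x_1,p_1)$ only;
\item $S_2$, with Lie algebra spanned by $\abs x^2$, $x\cdot p$ and $\abs p^2$;
\item $S_3=\{\operatorname{diag}(h,{}^th^{-1}):h\in SL(2,\R)\}$;
\item $S_4$, which acts irreducibly on $\R^4$.
\end{itemize}
Both $S_2$ and $S_3$ act on $V\simeq\R^2\otimes M$ through the first factor. Here $\omega$ is the product of the area form and a symmetric form on the plane $M$, which is definite for $S_2$ and indefinite for $S_3$. We also need $SL(2,\C)$, acting on $\C^2$, and $GL^+(2,\R)$, embedded in the same way as $S_3$.

\begin{lemma}\label{sl2}
The groups $S_1$, $S_2$, $SL(2,\C)$ and $GL^+(2,\R)$ are not square integrable. The groups $S_3$ and $S_4$ are square integrable but not reproducing.
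\end{lemma}

\begin{proof}
We may take each group stable under transposition. On $SL(2,\R)$ and $SL(2,\C)$, let $e^{\pm t}$ be the singular values of a $2\times2$ matrix. The radial parts of the Haar measures are $\sinh2t\,dt$ and $\sinh^22t\,dt$, respectively, with $t\geq0$.

The groups $Sp(1,\R)$ (with $d=1$) and $S_2$ contain all unitary scalars, and $SL(2,\C)$ contains $SU(2)$. So Lemma~\ref{gauss}(ii) applies to them. The integrals of $\kappa$ are
\[
\int_0^\infty\frac{\sinh2t}{\cosh t}\,dt,\qquad\int_0^\infty\frac{\sinh2t}{\cosh^2t}\,dt,\qquad\int_0^\infty\frac{\sinh^22t}{\cosh^2t}\,dt,
\]
and all three diverge. As $\mu|_{S_1}$ is a multiple of the metaplectic representation of $Sp(1,\R)$, this settles $S_1$, $S_2$ and $SL(2,\C)$. For $S_4$ we have $\kappa=(\cosh3t\cosh t)^{-1}$, which is integrable, and Lemma~\ref{gauss}(i) applies.

The radial Mellin transform gives $\mu|_{S_3}\simeq\int_\R^\oplus(\pi_\nu^+\oplus\pi_\nu^-)\,d\nu$, where $\pi_\nu^\pm$ are the even and odd unitary principal series. The Plancherel measure of $SL(2,\R)$ has an almost everywhere positive density on both series \cite{Kn}, so $S_3$ is square integrable.

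The scalar matrix $rI\in GL^+(2,\R)$ acts on the fibre over $\nu$ by $r^{i\nu}$. Let $\xi$ be the even part of a Bessel vector for $GL^+(2,\R)$. The Plancherel theorem on $\R_+$ gives
\[
\int_\R\int_{SL(2,\R)}\abs{\scal{\xi_\nu}{\pi_\nu^+(h)\xi_\nu}}^2\,dh\,d\nu<\infty .
\]
Each $\pi_\nu^+$ is irreducible and not in the discrete series, so $\xi=0$. Thus the Bessel vectors for $GL^+(2,\R)$ are not dense.

Finally, for $S_3$ take the positive operator $A=\frac12(r^{\mathsf N}-(-r)^{\mathsf N})$, with $0<r<1$. Then $\tr A=2r(1-r^2)^{-2}$. Put $\rho=(1+r^2)/(1-r^2)$ and $v=\sinh^2t$. Formula \eqref{mehler}, with $t_1=t_2=t$, gives
\[
I(A)=\frac1{2(1-r^2)^2}\int_0^\infty\Bigl(\frac1{1+v}-\frac1{\rho^2+v}\Bigr)dv=\frac{\log\rho}{(1-r^2)^2}.
\]
If $\eta$ were admissible, Lemma~\ref{trace} would give $4r^2\le\nor\eta^2(1-r^2)^2\log\rho$. This fails as $r\to1$.
\end{proof}

\begin{remark}
The statement on $S_2$ is classical: the Gaussian generates a limit of discrete series, see \cite{HT}.
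\end{remark}

\begin{prop}\label{notrepr}
Let $G$ be a connected Lie subgroup of $Sp(2,\R)$ that is not solvable. Then $G$ is not reproducing. Moreover, either $G$ is unimodular or all its stabilizers in $V$ are noncompact.
\end{prop}

\begin{proof}
If the Levi factor is compact, it is conjugate to $SU(2)$, which is irreducible on $V$. Then $G$ is unimodular by Section~\ref{basic}, and it is not reproducing by Theorem~\ref{main}.

Otherwise we may assume that $G$ contains some $S_j$. We claim that, up to conjugation,
\begin{enumerate}[(1)]
\item $G$ contains $S_1$ or $\exp\Sigma$, or
\item $G$ contains $S_2$ or $SL(2,\C)$, or
\item $G$ is $S_3$, $GL^+(2,\R)$ or $S_4$.
\end{enumerate}
The $\mf s_4$-module $\mf{sp}(2,\R)/\mf s_4$ is irreducible, so $G\supset S_4$ forces $G=S_4$ or $G=Sp(2,\R)\supset S_1$. Suppose that $G\supset S_3$. As an $\mf s_3$-module,
\[
\mf{sp}(2,\R)=\bigl(\mf{sl}(2,\R)\otimes\mathcal S\bigr)\oplus\bigl(1\otimes\mf{so}(M)\bigr),
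\]
where $\mathcal S$ is the space of selfadjoint operators on $M$. So either $G$ is $S_3$ or $GL^+(2,\R)$, or $\mf g\supset\mf{sl}(2,\R)\otimes\spn\{1,c\}$ for some traceless $c\ne0$ in $\mathcal S$. After scaling, $c^2$ equals $0$, $1$ or $-1$. If $c^2=0$, then $\mf{sl}(2,\R)\otimes c$ is conjugate to $\Sigma$. If $c^2=1$, then $\mf{sl}(2,\R)\otimes(1+c)$ is conjugate to $\mf s_1$. If $c^2=-1$, we obtain $\mf{sl}(2,\C)$. The claim follows.

By Lemma~\ref{sl2}, (S2) and (S3), $G$ is not reproducing in any of these cases. In case (1), every point of $V$ is fixed by a unipotent one-parameter subgroup of $G$. In case (2), $G$ preserves no nonzero isotropic subspace, so it is unimodular. The groups in (3) are unimodular as well.
\end{proof}

\subsection{The list}
In the table below, $\alpha\geq0$ and $\gamma\in\R$ are parameters, and $q$ is one of the forms
\[
\alpha\,x_2p_2,\qquad \beta E\quad(\beta\in\R\setminus\{0\}),\qquad x_2^2,\qquad -x_2^2 .
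\]
These represent the orbits of $SL(2,\R)$ on the quadratic forms in $(x_2,p_2)$. Semicolons separate alternatives.

\begin{theorem}\label{list}
A connected Lie subgroup of $Sp(2,\R)$ is reproducing if and only if its Lie algebra is conjugate to $\mf u_i+\R Y$ or to $\mf u_i+\mf t$, with $Y$ or $\mf t$ taken from row $i$ of the following table. No two of these algebras are conjugate.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
i&\text{basis of }\mf u_i&Y&\mf t\\\hline
1&x_1^2&x_1p_1+q;\quad D_{1,1}+x_1p_2&\mf a;\quad\mf a_E\\
2&x_1^2+x_2^2&D_{1,1}+\alpha R&\mf a_R\\
3&x_1x_2&D_{1+\alpha,1-\alpha};\quad x_1p_1\pm x_2^2&\mf a\\
4&P&D_{3,1}&\\\hline
5&x_1^2,\ x_2^2&D_{1+\alpha,1-\alpha}&\mf a\\
6&x_1^2-x_2^2,\ x_1x_2&D_{1,1}+\alpha R&\mf a_R\\
7&x_1^2,\ x_1x_2&D_{\gamma,1-3\gamma};\quad D_{1,1}+x_1p_2;\quad x_1p_1\pm x_2^2&\mf a\\
8&x_1^2,\ P&D_{3,1}&\\\hline
9&x_1^2,\ x_1x_2,\ x_1p_2&x_1p_1+q&\mf a_E\\
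10&x_1^2,\ x_1x_2,\ P&D_{3,1}&
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{The listed groups are reproducing.} They are solvable. The functional $\delta(X)=\tr(\ad X|_{\mf u_i})$ is nonzero on each of the algebras, so the groups are non-unimodular. Those with Lie algebra $\mf u_i+\mf t$ are identity components of algebraic groups. The others are closed because $\delta(Y)\ne0$ and $\delta$ is the differential of a character of the normalizer of $\mf u_i$.

By the proof of Lemma~\ref{hull}, $\mf g^\flat$ is obtained by deleting $E$ and $R$ from the generators. The given basis of $\mf u_i$ is functionally independent. Each further generator of $\mf g^\flat$ involves a variable $p_j$ that is absent from the preceding ones. So $\mf g^\flat$ is free, and Theorem~\ref{main} applies.

Conversely, let $G$ be reproducing. By Proposition~\ref{notrepr} it is solvable, and by Theorem~\ref{main} it is non-unimodular. The nilpotent matrices in $\mf g$ form an ideal $\mf u\supset[\mf g,\mf g]$, and $\delta(X)=\tr(\ad X|_{\mf u})$ is nonzero on $\mf g$. In particular $\mf u\ne0$.

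\emph{The ideal $\mf u$.} We may assume that $\mf u\subset\mf n$. Since $\Sigma\not\subset\mf u$, the image of $\mf u$ in $\mf n/[\mf n,\mf n]$, which has basis $x_1p_2,x_2^2$, is at most a line. There are three cases.

If $\mf u\subset\Sigma$, it is a line or a plane of binary forms. By Sylvester's law, and duality for planes, it is conjugate to $\mf u_i$ with $i\in\{1,2,3,5,6,7\}$.

If $\mf u\subset\mf u_9$, then either $\mf u=\mf u_9$ or $\mf u$ is abelian. In the latter case $\mf u\subset x_1\cdot\spn\{x_1,y\}$ for some linear form $y$ in $(x_2,p_2)$, so $\mf u$ is conjugate into $\Sigma$.

In the remaining case, a diagonal conjugation gives $P+s\,x_1x_2+t\,x_1^2\in\mf u$ for some $s,t$. Conjugating by $\exp(\R x_1p_2)$ and then by $\exp(\R x_1x_2)$, we obtain $s=t=0$. The space $\mf u\cap\spn\{x_1^2,x_1x_2\}$ is invariant under $\ad P$, so $\mf u$ is $\mf u_4$, $\mf u_8$ or $\mf u_{10}$.

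The ten algebras $\mf u_i$ are distinguished by their dimensions and by the nilpotent classes that they meet. The exception is the pair $\mf u_5,\mf u_7$, which contain two lines and one line of rank one forms, respectively.

\emph{Reduction to the normalizer.} Let $\mf c$ be a Cartan subalgebra of $\mf g$, so that $\mf g=\mf u+\mf c$. Since $\mf c$ is nilpotent, taking semisimple parts is a linear map on $\mf c$, with kernel $\mf c\cap\mf u$. Its image $\mf t$ is an abelian algebra of semisimple elements that commutes with $\mf c$ and normalizes $\mf u$.

If $\dim\mf t=2$, then $\mf t$ is a Cartan subalgebra of $\mf{sp}(2,\R)$, so $\mf c=\mf t$ and $\mf g=\mf u+\mf t$. Otherwise $\mf g=\mf u+\R(T+N)$. Here $T$ is semisimple, $N$ is nilpotent, $[T,N]=0$, both normalize $\mf u$, and $\delta(T)\ne0$. In either case, conjugation in the normalizer of $\mf u$ moves $\mf t$ into a fixed Levi factor of that normalizer \cite{Mos}.

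The normalizers are found as follows. They preserve the smallest space of linear forms in terms of which $\mf u$ can be written. For $i=4,8,10$ they also preserve the full flag $\mf u^kV$ and the line of $P$ modulo $[\mf n,\mf n]$. This gives:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
i&\text{Levi factor}&\text{nilpotent radical}\\\hline
1,\,9&\R x_1p_1\oplus\spn\{x_2^2,x_2p_2,p_2^2\}&\mf u_9\\
2,\,6&\mf a_R&\Sigma\\
3,\,5&\mf a&\Sigma\\
7&\mf a&\mf n\\
4,\,8,\,10&\R D_{3,1}&\text{contained in }\mf n
\end{array}
\]
The case $\dim\mf t=2$ now yields the last column of the table in the statement, together with $\mf u_9+\mf a$. This last algebra is split of dimension five, hence not free. It remains to go through the case $\dim\mf t=1$.

\emph{Rows 1 and 9.} We normalize $T=x_1p_1+q$, with $q=\alpha x_2p_2$ or $q=\beta E$. The eigenvalues of $\ad T$ on $\mf u_9$ are $2,1\pm\alpha$, or $2,1\pm i\beta$. So $N\ne0$ is possible in two cases only. If $q=0$, then $N$ is a nilpotent form in $(x_2,p_2)$, conjugate to $\pm x_2^2$. If $\alpha=1$, then $N\in\R x_1p_2$. This element lies in $\mf u$ in row 9, and it can be rescaled to $x_1p_2$ in row 1.

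\emph{Rows 2 and 6.} We normalize $T=D_{1,1}+\alpha R$, and a reflection makes $\alpha\geq0$. As $\ad T$ is invertible on $\Sigma$, we have $N=0$.

\emph{Rows 3 and 5.} Here $T=D_{a,b}$ with $a+b\ne0$. By scaling and exchanging the two variables, $T=D_{1+\alpha,1-\alpha}$ with $\alpha\geq0$. Then $N=0$, or $\alpha=1$ and $N\in\R x_2^2$. In the latter case $N\in\mf u$ in row 5, while in row 3 a rescaling gives $x_1p_1\pm x_2^2$.

\emph{Row 7.} Here $T=D_{a,b}$ with $3a+b\ne0$. Modulo $\mf u_7$, either $N=0$, or $a=b$ and $N\in\R x_1p_2$, or $b=0$ and $N\in\R x_2^2$. Scaling and a diagonal conjugation give the listed forms.

\emph{Rows 4, 8 and 10.} Here $T=D_{3,1}$ is regular, so $N=0$.

\emph{Non-conjugacy.} The ideal $\mf u$ is canonical, so only conjugation by its normalizer matters. The algebras $\mf a$ and $\mf a_E$ are not conjugate. The generator $Y$ is determined modulo $\mf u$ by the value $\delta(Y)$, so the class of its image in the Levi quotient is an invariant. For $i=2,6$ the normalizer acts on this quotient only by $R\mapsto\pm R$, for $i=3,5$ only by exchanging $a$ and $b$, and for $i=7$ trivially. For $i=1,9$ it acts by $SL(2,\R)$ on $q$.

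This invariant determines the semisimple part $T$ of $Y$ in the table, and in rows 1 and 9 it determines $q$. Whenever two entries of a row still agree, $T$ is a multiple of $D_{1,1}$ or $D_{1,0}$, and $\ad Y$ is invertible on $\mf u$. Then $Y+\mf u$ is a single orbit of $\exp\mf u$, so the class of the nilpotent part of $Y$ is an invariant too. It separates the remaining entries.
\end{proof}

\begin{remark}
The groups of the main theorem of \cite{II} appear as follows: (2D.3), (2D.4), (3D.3) in row 1; (2D.1), (3D.1) in row 2; (2D.2), (3D.2) in row 3; (3D.7), (4D.3) in row 5; (3D.6), (4D.2) in row 6; (3D.4), (3D.5), (3D.8), (4D.1) in row 7; and (4D.4) in row 9. We read (2D.3) as the group (2.4) treated in the proof there, which carries a factor $e^t$. The entries not covered by \cite{II} are those involving $E$, $\mf a_E$, $P$, or the term $\pm x_2^2$ in $Y$. They form two families indexed by $\beta$, and thirteen further classes.
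\end{remark}

\section{Arbitrary connected groups}\label{higher}

\subsection{The limits of the criterion}
We read the conjecture of \cite{I} as follows. Call $G$ \emph{triangular modulo compact factors} if it lies in a closed subgroup $L$ of $Sp(d,\R)$ that has a closed normal subgroup $B$, conjugate into $Q$, with $L/B$ compact. The conjecture is that every connected reproducing group has this property.

\begin{theorem}\label{sharp}
\begin{enumerate}[(i)]
\item Let $G$ be a connected Lie subgroup of $Sp(d,\R)$, and assume that $G$ is amenable or that $d\le2$. Then $G$ is reproducing if and only if it is closed, non-unimodular and some $G_z^\eps$ is compact. In that case it is triangular modulo compact factors.
\item For every $d\geq3$ there are two closed connected subgroups of $Sp(d,\R)$, conjugate in $GL(2d,\R)$, exactly one of which is reproducing. Both are non-unimodular and have a compact $\eps$-stabilizer.
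\item For every $d\geq3$ there is a connected reproducing group that is not triangular modulo compact factors.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For amenable groups this follows from Theorem~\ref{main} and Lemma~\ref{hull}, since a split group is conjugate into $Q$. For non-amenable groups with $d\le2$, both sides of the equivalence are false. This is Proposition~\ref{notrepr} if $d=2$. If $d=1$, the only such group is $Sp(1,\R)$, which is unimodular and, by the proof of Lemma~\ref{sl2}, not square integrable.

For (ii) and (iii), let $F\subset Sp(d-2,\R)$ act on the variables of index at least $3$, with Lie algebra $\spn\{x_3^2,x_3p_3\}$. This group is split and non-unimodular, and its Lie algebra is free. Put $G_j=S_j\times F$. Tensor products of Bessel vectors are Bessel vectors, so $G_3$ and $G_4$ are square integrable by Lemma~\ref{sl2} and Proposition~\ref{split}. By Proposition~\ref{nonuni} they are reproducing. The group $G_2$ contains $S_2$, so it is not reproducing.

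(ii) In suitable linear coordinates, each of $S_2$ and $S_3$ acts on $\R^4$ as $SL(2,\R)$ acts on $2\times2$ matrices by left multiplication. Hence $G_2$ and $G_3$ are conjugate in $GL(2d,\R)$. The $\eps$-stabilizers of the identity matrix are compact, and $F$ has a compact $\eps$-stabilizer by Theorem~\ref{main}. So the same holds for $G_2$ and $G_3$.

(iii) Suppose that $G_4\subset L$, with $L$ and $B$ as above. Every continuous homomorphism of $SL(2,\R)$ into a compact group is trivial, so $S_4\subset B$, and $S_4$ preserves a Lagrangian subspace. But $S_4$ is irreducible on the symplectic space $\R^4$ and trivial on its complement. Its invariant isotropic subspaces therefore have dimension at most $d-2$, a contradiction.
\end{proof}

\subsection{The dimension bound}

\begin{theorem}\label{dim}
Every connected reproducing subgroup of $Sp(d,\R)$ has dimension at most $d^2+1$. The bound is attained for every $d$.
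\end{theorem}

\begin{proof}
Let $G$ be reproducing, hence closed. Take an Iwasawa decomposition $K_0AN$ of a Levi factor, and a maximal compact subgroup $K\supset K_0$ of $G$. We may assume that $K\subset U(d)$. We show that $\dim G/K\le2d$ and $\dim K\le(d-1)^2$.

Let $H$ be the closure of the product of $AN$ and the radical of $G$. It is a connected solvable group, transitive on $G/K$. By (S2) it is square integrable, so $\dim\mf h^\flat\le2d$ by Theorem~\ref{main}. Lemma~\ref{hull} gives $K'H=K'\ltimes B$ with $K'$ compact and $\mf b=\mf h^\flat$. The compact group $C=H\cap K'$ thus satisfies $\dim H/C=\dim B$. Since $C$ fixes a point of $G/K$, we get $\dim G/K\le\dim H/C\le2d$.

Next we claim that there is $v\ne0$ with $\omega(Xv,v)=0$ for all $X\in\mf k$. If $G$ preserves a nonzero isotropic subspace, any nonzero $v$ in it will do. Otherwise $G$ is unimodular, and the two parts of Lemma~\ref{gauss} show that $K$ has a nonconstant invariant holomorphic polynomial $f$, which we may take homogeneous. Let $v$ maximize $\abs f$ on the unit sphere of $\C^d$. By the Lagrange multiplier rule, $df_v$ is a nonzero multiple of the Hermitian form $\scal\cdot v$. Since $df_v(Xv)=0$ for $X\in\mf k$, the claim follows.

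The real subspace $\mf kv$ is orthogonal to $\C v$. It is isotropic, because $2\omega(Xv,X'v)=\omega([X,X']v,v)=0$ for $X,X'\in\mf k$. Let $j\le d-1$ be its dimension. The stabilizer $K_v$ fixes $v$ and preserves $\mf kv$, so it embeds in $O(j)\times U(d-1-j)$. Therefore
\[
\dim K\le j+\tfrac12j(j-1)+(d-1-j)^2\le j^2+(d-1-j)^2\le(d-1)^2 .
\]

For equality, let $\mf b$ be the space of all products of $x_1$ with a linear form on $V$. Let $\mf g=\mf b+\mf u(d-1)$, where $\mf u(d-1)$ is the Lie algebra of $U(d-1)$ acting on the variables of index at least $2$. The corresponding group is closed, amenable and non-unimodular, of dimension $2d+(d-1)^2=d^2+1$. Since $\mf g^\flat=\mf b$ is free, it is reproducing by Theorem~\ref{main}.
\end{proof}

\end{document}
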